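\documentclass{scrartcl}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Star ordering and the height of phase-type densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among all absorption times of Markov chains with $n$ transient states, the Erlang distribution is known to be the least variable in terms of the coefficient of variation and of the Lorenz order. These comparisons concern integrated quantities and do not bound the density. For chains with cycles, the available pointwise bound is $tf(t)\le n$.

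We show that the Erlang distribution is also extremal pointwise once $n$ is large. Every phase-type density with $n\ge n_0$ phases satisfies $tf(t)\le n^ne^{-n}/(n-1)!<\sqrt{n/(2\pi)}$ for all $t>0$, and only Erlang densities attain the first bound. More generally, for $n\ge n_0(\varepsilon)$, the Erlang distribution is the least element in the star order on the quantile range $[\varepsilon,1-\varepsilon]$. The inequalities are exact and require neither reversibility nor acyclicity. The threshold $n_0$ is not explicit.
\end{abstract}

{\bfseries Keywords:} Erlang distribution, hitting time, loop erasure, phase-type distribution, star order.

\section{Introduction}

How precisely a finite Markov chain can measure time is a basic question of applied probability. A distribution $F$ is of phase type with $n$ phases if it is the law of the absorption time $T$ of a continuous-time chain with $n$ transient states. The natural candidate for the most precise such clock runs through its states once, at a constant rate. Up to scale, its absorption time $\Gamma_n$ has the Erlang density $e_n(y)=y^{n-1}e^{-y}/(n-1)!$ and cdf $E_n$.

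The best known result in this direction is due to \citet{as}, who proved that $\Gamma_n$ minimizes the coefficient of variation. \citet{oc91} strengthened this to the Lorenz order, and \citet{wyz} recently obtained the corresponding bound for the ratio $\E T\,\E T^3/(\E T^2)^2$. However, none of these results excludes a high and narrow peak of the density $f$, and chains with long cycles do have densities with many narrow peaks.

Less is known pointwise. The steepest increase property, one of the conjectures collected by \citet{oc99} and proved by \citet{yao}, states that $f(t)/t^{n-1}$ is non-increasing (see also \citet{hhht}). It yields $tf(t)\le nF(t)\le n$. In discrete time, \citet{npz} showed that a hitting time equals $t>n$ with probability at most $n/t$, and that this order is attained. For reversible chains and $t\ge 4n+4$, they improved the bound to $\sqrt{2n}/t$. Their improvement rests on the spectral theorem, which is not available for general chains.

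The appropriate pointwise comparison is the star order (see \citet{bp}), a weakening of the convex transformation order of \citet{zwet} which implies the Lorenz order. The Erlang distribution is smaller than $F$ in this order if $F^{-1}(u)/E_n^{-1}(u)$ is non-decreasing, or, equivalently, if
\begin{equation}\label{star}
tf(t)\ \le\ y\,e_n(y)\qquad\text{whenever } F(t)=E_n(y).
\end{equation}
For sums of independent exponential variables this is known, see \citet{yu} and the references therein. It is natural to ask whether (\ref{star}) holds for every chain and, in particular, how large $tf(t)$ can be. We claim no priority for these questions, but we have not found an answer in the literature.

In the following, we determine the exact maximum of $tf(t)$ for all sufficiently large $n$. We also prove (\ref{star}) on every fixed compact range of quantiles for all sufficiently large $n$. This falls short of the full star ordering in two respects: small values of $n$ are not covered, and neither are the extreme quantiles.

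The proof starts from the loop erasure decomposition used by \citet{npz} in the reversible case. We apply it a second time, between the points of an independent Poisson process, in order to show that a nearly extremal distribution is nearly normal. An exact comparison then follows from Lindeberg's replacement method and an ordering of stop-loss transforms.

Section \ref{sec-main} contains the main results. Section \ref{sec-exit} introduces last exit times and the two decompositions. In Section \ref{sec-near}, we describe nearly extremal distributions and deduce the main theorem. Section \ref{sec-ex} illustrates the role of cycles. The longer proofs are collected in Section \ref{sec-proofs}.

\section{Phase-type distributions and star order}\label{sec-main}

Let $V$ be a set with $n$ elements and $Q=(q_{xy})$ a non-singular subgenerator on $V$, and put $q_x=-q_{xx}$. The chain is started from a probability distribution on $V$, and $T$ is the time at which it leaves $V$. The density $f$ of $T$ is continuous and positive on $(0,\infty)$. We do not assume that the representation is minimal.

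\begin{theorem}\label{thm-star}
For each $\varepsilon\in(0,1/2)$ there is $n_0(\varepsilon)$ such that the following holds for $n\ge n_0(\varepsilon)$. If $F$ is of phase type with $n$ phases, then (\ref{star}) holds for all $t$ with $\varepsilon\le F(t)\le1-\varepsilon$. Equality at one such $t$ occurs only if $F$ is an Erlang distribution with $n$ phases. In particular,
\[
\frac{F^{-1}(v)}{F^{-1}(u)}\ \ge\ \frac{E_n^{-1}(v)}{E_n^{-1}(u)},\qquad \varepsilon\le u<v\le 1-\varepsilon .
\]
\end{theorem}

We prove a version which is linear in $F$. For $c\in\mathbb{R}$, let $H=(1,\infty)$ if $c\ge0$ and $H=(-\infty,1]$ if $c<0$, and define
\[
\Lambda(T)=f(1)-|c|\,\Prob(T\in H),\qquad
\beta_m(c)=\begin{cases}\E(\Gamma_m-m-c)_+,&c\ge0,\\ \E(m+c-\Gamma_m)_+,&c<0.\end{cases}
\]
Throughout, $\xi$ is a standard normal variable with density $\varphi$ and cdf $\Phi$.

\begin{proposition}\label{prop-exp}
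\begin{enumerate}
\item[a)] If $T$ is a sum of $m$ independent exponential variables, then $\Lambda(T)\le\beta_m(c)$, with equality if and only if all rates equal $m+c$.
\item[b)] $\beta_m(c)$ is non-decreasing in $m$. If $c/\sqrt n\to z$, then $\beta_n(c)/\sqrt n\to\E(\xi-|z|)_+$ and $\liminf\sqrt n\,(\beta_n(c)-\beta_{n-1}(c))>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $ye_m(y)=\E[\Gamma_m-m;\Gamma_m>y]=\E[m-\Gamma_m;\Gamma_m\le y]$. Hence $\Lambda(\Gamma_m/y)\le\beta_m(c)$, with equality exactly for $y=m+c$. A weighted sum of standard exponential variables is the product of their sum and an independent factor, which is constant only for equal weights. This gives a).

For b), write $\Gamma_n-n=(\Gamma_{n-1}-n+1)+\eta$ with an independent centred exponential variable $\eta$. The functions $x\mapsto\E(x\pm\eta)_+-x_+$ are non-negative and bounded away from zero on $[-1/2,1/2]$. By Stirling's formula, $e_{n-1}$ is of order $n^{-1/2}$ within distance $1/2$ of $n-1+c$. The limit of $\beta_n(c)/\sqrt n$ follows from the central limit theorem.
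\end{proof}

\begin{theorem}\label{thm-lin}
For each $Z>0$ there is $n_1(Z)$ such that, for $n\ge n_1(Z)$ and $|c|\le Z\sqrt n$, every phase-type variable $T$ with $n$ phases satisfies $\Lambda(T)\le\beta_n(c)$. Equality holds if and only if $T$ is distributed as $\Gamma_n/(n+c)$.
\end{theorem}

To obtain Theorem \ref{thm-star}, let $F(t)=E_n(y)\in[\varepsilon,1-\varepsilon]$ and $c=y-n$. Then $|c|\le Z\sqrt n$ with $Z$ depending only on $\varepsilon$. Since $\Prob(T/t\in H)=\Prob(\Gamma_n/y\in H)$, the inequality $\Lambda(T/t)\le\beta_n(c)=\Lambda(\Gamma_n/y)$ is (\ref{star}). The statement on quantiles follows because $\log F^{-1}$ has derivative $1/(tf(t))$ at $F(t)$. The choice $c=0$ gives a bound without any restriction on $t$.

\begin{corollary}\label{cor-height}
For all sufficiently large $n$, every phase-type density with $n$ phases satisfies
\[
tf(t)\ \le\ \frac{n^ne^{-n}}{(n-1)!}\ <\ \sqrt{\frac{n}{2\pi}},\qquad t>0.
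\]
The first bound is attained only by the Erlang density with $n$ phases and mean $t$.
\end{corollary}

\section{Last exit times and loop erasure}\label{sec-exit}

For $W\subset V$, let $p^W_{xy}(u)$ be the transition function of the chain killed on leaving $W$, and let $G^W_{xy}(s)=\int_0^\infty e^{-su}p^W_{xy}(u)\,du$. We write $\cC(X,a)=\sup_b\Prob(b\le X\le b+a)$ for the concentration function of $X$. The letter $C$ denotes constants that may change from line to line.

\begin{definition}
The \emph{last exit time} $U$ for $(W,x)$ is the last time at which the chain, started at $x$ and killed on leaving $W$, is at $x$. Its density is $p^W_{xx}(u)/G^W_{xx}(0)$. The \emph{$s$-tilt} $U^{(s)}$ has density proportional to $e^{-su}p^W_{xx}(u)$. The class of all $s$-tilts of last exit times is denoted by $\cL_s$.
\end{definition}

Note that $U^{(s)}$ is the last exit time of the chain with additional killing at rate $s$. In particular, $\cL_{s'}\subset\cL_s$ for $s'\ge s$.

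\begin{proposition}\label{prop-exit}
Let $U$ be the last exit time for $(W,x)$, and let $s,a>0$. Then:
\begin{enumerate}
\item[a)] $\cC(U,a)=\Prob(U\le a)$. Further, $U$ is larger in convex order than the exponential variable with the same mean. In particular, $\Var U\ge(\E U)^2$.
\item[b)] $\Prob(U^{(s)}>a)\le e^{-sa}$ and $\E U^{(s)}\ge e^{-sa}\,\E[U;U\le a]$.
\item[c)] $U$ is distributed as $U^{(s)}+R$, where $R\ge0$ is independent of $U^{(s)}$ and satisfies $\cC(R,a)=\Prob(R\le a)$ for all $a$.
\item[d)] $1/\E e^{-rU}=1+dr+\int(1-e^{-ru})\,\pi(du)$ for $\operatorname{Re}r\ge0$, with $d>0$ and a finite measure $\pi$. Further, $sG^W_{xx}(s)$ is non-decreasing in $s$.
\item[e)] If $L\ge9$ and $|\omega|\le s/L$, then
\[
1-\big|\E e^{i\omega U^{(s)}}\big|\ \ge\ \tfrac12(1-1/L)\,\omega^2\Var U^{(s)}-e^{-\sqrt L}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
a) The strong Markov property at the first visit to $x$ after time $b$ gives $\Prob(U>b+a)\ge\Prob(U>b)\Prob(U>a)$. This implies the first claim. Integrating over $a$ shows that the stop-loss transform $\sigma(b)=\E(U-b)_+$ satisfies $\sigma\ge-\sigma'\,\E U$. Hence $\sigma(b)\ge\E U\,e^{-b/\E U}$, which is the convex ordering.

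b) The additional killing must not occur before time $a$. Further, $\E U^{(s)}\ge\E[Ue^{-sU}]$.

c) Add independent Poisson marks of rate $s$ to the time axis. Let $\tau$ be the first time, from the first mark on, at which the chain is at $x$, and put $\vartheta(r)=\E_x[e^{-r\tau};\tau<\infty]$. Then
\begin{equation}\label{renewal}
G^W_{xx}(r)=G^W_{xx}(r+s)+\vartheta(r)\,G^W_{xx}(r).
\end{equation}
Thus, the law of $R$ is proportional to the renewal measure of $\tau$. A renewal measure gives no more mass to $[b,b+a]$ than to $[0,a]$.

d) We have $1/G^W_{xx}(r)=r+q_x-\hat e(r)$, where $\hat e$ is the Laplace transform of the durations of the excursions from $x$ within $W$, weighted with their rates. This gives the representation, and shows that $1/G^W_{xx}$ is positive and concave on $[0,\infty)$.

e) Let $D$ be the difference of two independent copies of $U^{(s)}$. By b), $\Prob(|D|>a)\le2e^{-sa}$, and therefore $\omega^2\,\E[D^2;|\omega D|>L^{-1/2}]\le e^{-\sqrt L}$. Now use $1-\cos u\ge\frac12(1-1/L)u^2$ for $|u|\le L^{-1/2}$, together with $1-|\E e^{i\omega U^{(s)}}|\ge\frac12\E(1-\cos\omega D)$.
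\end{proof}

\subsection{Erasing the loops of the whole path}

The loop erasure $(x_1,\dots,x_m)$ of a path starts at its initial state, and $x_{j+1}$ is the state entered at the last exit from $x_j$. Cutting at these last exits factorizes the weight of the path. Hence, given its loop erasure, the duration of a path in $W$ is a sum of independent last exit times for $(W\setminus\{x_1,\dots,x_{j-1}\},x_j)$, $j=1,\dots,m$. If paths of duration $u$ carry the additional weight $e^{-\lambda u}$, the summands are replaced by their $\lambda$-tilts. See \citet[Chapter 9]{ll} and \citet[Section 4]{npz}.

For a non-empty set $A=\{x_1,\dots,x_m\}\subset V$, put $V_j=V\setminus\{x_1,\dots,x_{j-1}\}$ and
\[
T_A=U_1+\dots+U_m,
\]
where the $U_j$ are independent last exit times for $(V_j,x_j)$. Every phase-type distribution with subgenerator $Q$ is a mixture of the laws of such variables $T_A$. By Cramer's rule,
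\begin{equation}\label{det}
\E e^{-sT_A}=\text{const}\cdot\frac{\det(sI-Q_{V\setminus A})}{\det(sI-Q)},
\end{equation}
where $Q_{V\setminus A}$ is the principal submatrix. Thus, the law of $T_A$ does not depend on the enumeration of $A$. From now on, $T=T_A$, and $f$ is its density.

\subsection{Erasing loops between Poisson marks}

Realize $U_j$ as the duration of a path $\gamma_j$ from $x_j$ to $x_j$ in $V_j$, and put independent Poisson marks of rate $\lambda$ on these paths. The marks cut each path into \emph{pieces}. The \emph{skeleton} $\cS$ records the number of pieces of each path and the loop erasure of each piece.

Given their number and their end points, the pieces are independent paths weighted with $e^{-\lambda u}$. Therefore, given $\cS$,
\[
T=Y_1+\dots+Y_N\quad\text{with independent }Y_i\in\cL_\lambda ,
\]
where $N$ is the total number of vertices in the loop erasures of the pieces. We call a summand \emph{ordinary} unless it belongs to the first piece of a path carrying at least one mark. Let $N^\circ$ be the number of ordinary summands, and let $T^*$ be the sum of the others.

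The number $N$ can be much larger than $n$. The next result shows that this is unlikely to happen while $T$ lies in a prescribed short interval.

\begin{proposition}\label{prop-count}
There are non-negative integer variables $N_x$, $x\in V$, with $N^\circ\le\sum_xN_x$ and $N\le2\sum_xN_x$, such that each pair $(T,N_x)$ can be realized in the form
\[
T=S_M,\qquad S_k=S_0+D_1+\dots+D_k,\qquad N_x\le M+1 .
\]
Here, conditionally on $S_0$ and on a variable $p\in[0,1)$, the variables $M,D_1,D_2,\dots$ are independent, $\Prob(M=k)=(1-p)p^k$ for $k\ge0$, and the $D_i$ are positive and identically distributed with $p\,\Prob(D_1\le a)\le\lambda a$ for all $a>0$.
\end{proposition}

Let $J=[a,a+\ell]$, and let $\kappa$ be the first $k\ge0$ with $S_k\ge a$. If $T\in J$, then $M=\kappa+i$ for some $i\ge0$, and $D_{\kappa+1},\dots,D_{\kappa+i}\le\ell$. Since $(\kappa+1)(1-p)p^\kappa\le1$, we obtain
\begin{equation}\label{window}
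\E[M+1;\,T\in J,\,M=\kappa+i]\ \le\ (i+1)(\lambda\ell)^i .
\end{equation}
For $\lambda\ell\le1/2$, the sum over $i$ is at most $4$. Covering an arbitrary interval $J$ by such intervals yields
\begin{equation}\label{count}
\E[N;\,T\in J]\ \le\ 8n\,(1+2\lambda|J|).
\end{equation}

This bound allows us to discard high frequencies. Fix an even Schwartz function $K$ whose Fourier transform has values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $K_s(u)=sK(su)$ and
\[
\Lambda_s(T)=\E K_s(T-1)-|c|\,\E(K_s*1_H)(T).
\]

\begin{proposition}\label{prop-smooth}
There is a constant $C$ such that, for all $n$, $Q$, $A$ and $s\ge1$,
\[
|f(1)-\E K_s(T-1)|\le Cns^{-0.97},\qquad |\Prob(T\in H)-\E(K_s*1_H)(T)|\le Cns^{-1.97}.
\]
\end{proposition}

In particular, for $c=O(\sqrt n)$,
\begin{equation}\label{two-cutoffs}
f(1)=\E K_{n^{0.52}}(T-1)+o(\sqrt n),\qquad \Lambda(T)=\Lambda_{n^2}(T)+O(n^{-0.94}).
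\end{equation}
This also applies to sums of at most $n$ independent exponential variables, which arise from a diagonal $Q$.

\section{Nearly extremal distributions}\label{sec-near}

We now consider a sequence of triples $(Q,A,c)$ with $n\to\infty$ and $c/\sqrt n\to z\in\mathbb{R}$. Put $m=|A|$, $\zeta=|z|$ and
\[
h(x)=\E(\sqrt x\,\xi-\zeta)_+=\max_u\big\{\sqrt x\,\varphi(u)-\zeta\Phi(u)\big\},\qquad x>0 .
\]
The sequence is called \emph{nearly extremal} if $\liminf\Lambda(T)/\sqrt n\ge h(1)$. We use the scales
\[
s_1=n^{0.52},\qquad s_2=n^{0.54},\qquad \delta=n^{-0.55},\qquad w=n^{-0.45}.
\]
The following three propositions are proved in Section \ref{sec-proofs}.

\begin{proposition}\label{prop-conc}
Along a nearly extremal sequence, $\Prob(|T-1|\le w)\to1$, and we have $\sum_j\Prob(U_j>\delta)\le n^{0.2}$ for large $n$.
\end{proposition}

\begin{proposition}\label{prop-clt}
Along a nearly extremal sequence, put $X_j=\sqrt n\,U_j$. Then $m/n\to1$, $\max_j\Prob(X_j>\varepsilon)\to0$ for each $\varepsilon>0$, and $\sum_jX_j-\sqrt n\stackrel{\mathcal D}{\longrightarrow}N(-z,1)$. Moreover, for large $n$,
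\begin{equation}\label{decay}
\sum_j\big(1-|\E e^{i\omega X_j}|\big)\ \ge\ \tfrac1{10}\min(\omega^2,n^{0.06})-1,\qquad\omega\in\mathbb{R}.
\end{equation}
\end{proposition}

The asymptotic information can be turned into an inequality without error term.

\begin{proposition}\label{prop-comp}
Along a nearly extremal sequence, for large $n$, there is a sum $\tilde T$ of $m$ independent exponential variables with $\Lambda_{n^2}(T)\le\Lambda_{n^2}(\tilde T)$. If $\max_xq_x\le n^5$, then also $\Lambda(T)\le\Lambda(\tilde T)$, and this inequality is strict unless $T$ and $\tilde T$ have the same law.
\end{proposition}

\begin{proof}[{\slshape Proof of Theorem \ref{thm-lin}}]
Assume that the theorem is false. Since $\Lambda$ is linear, there is a sequence $(Q,A,c)$ with $n\to\infty$ and $c/\sqrt n\to z$ such that $\Lambda(T_A)\ge\beta_n(c)$ and $T_A$ is not distributed as $\Gamma_n/(n+c)$. By Proposition \ref{prop-exp} b), it is nearly extremal. Passing to a subsequence, we may assume that one of three cases occurs for all $n$.

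If $A=V$ and $\max_xq_x\le n^5$, Propositions \ref{prop-comp} and \ref{prop-exp} a) give $\Lambda(T_A)<\beta_n(c)$, a contradiction.

If $A\ne V$, the same propositions and (\ref{two-cutoffs}) give
\begin{equation}\label{slack}
\Lambda(T_A)\le\beta_{n-1}(c)+O(n^{-0.94}),
\end{equation}
which contradicts Proposition \ref{prop-exp} b).

Finally, let $A=V$ and $q_x>n^5$ for some $x$. Enumerating $x$ last shows that $T_V$ is the sum of $T_{V\setminus\{x\}}$ and an independent exponential variable of rate $q_x$. The test function in $\Lambda_{n^2}$ has Lipschitz constant $O(n^4)$. By (\ref{two-cutoffs}), $\Lambda(T_V)=\Lambda(T_{V\setminus\{x\}})+O(n^{-0.94})$. Hence, the sequence with $V\setminus\{x\}$ in place of $A$ is nearly extremal and satisfies (\ref{slack}). This gives the same contradiction.
\end{proof}

\section{The effect of cycles}\label{sec-ex}

Consider the chain which runs through $n$ states at rate $1$ and then starts again with probability $p$. With probability $(1-p)p^{k-1}$, it completes exactly $k$ rounds, and its absorption time is then distributed as $\Gamma_{kn}$. For fixed $k$ and $p$, Stirling's formula gives
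\[
\lim_{n\to\infty}\frac{kn\,f(kn)}{\sqrt{n/(2\pi)}}=\sqrt k\,(1-p)p^{k-1}.
\]
Given the number of rounds, the bound of Corollary \ref{cor-height} thus fails by the factor $\sqrt k$. It is restored only by the small probability of any prescribed number of rounds. Proposition \ref{prop-count} exhibits such a geometric variable at each state of an arbitrary chain, and Lemma \ref{lem-h} below shows that the compensation suffices at every quantile.

\begin{remark}
In discrete time, the rounds of this chain have no fluctuations, and the order $n/t$ is attained \citep[Claim 2.1]{npz}. Hence, Corollary \ref{cor-height} has no analogue for general discrete chains. We do not know whether (\ref{star}) holds for all $n$ and all $t$.
\end{remark}

\section{Proofs}\label{sec-proofs}

A quantity is called \emph{negligible} if it decays faster than every power of the large parameter. We use Bernstein's inequality
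\[
\Prob(|X-\E X|\ge a)\le2\exp\{-a^2/(2\Var X+2a\eta)\}
\]
for a sum $X$ of independent variables with values in $[0,\eta]$; note that $\Var X\le\eta\,\E X$. We also use the Kolmogorov--Rogozin inequality
\[
\cC\Big(\sum_iX_i,a\Big)\le C\Big(\sum_i\big(1-\cC(X_i,a)\big)\Big)^{-1/2}
\]
for independent $X_i$. Both can be found in \citet{petrov}.

\begin{proof}[{\slshape Proof of Proposition \ref{prop-count}}]
Fix $x$. Let $\nu_j$ be the number of pieces of $\gamma_j$, other than the first, which visit $x$. If $x\ne x_j$, we increase $\nu_j$ by one in the following situation: $\gamma_j$ visits $x$, it has no mark before its first visit to $x$, and it has a mark between its last visit to $x$ and the next return to $x_j$. Put $N_x=1_{\{x\in A\}}+\sum_j\nu_j$.

An unmarked path has the loop erasure $(x_j)$, so $N^\circ\le\sum_xN_x$. Let $x\ne x_j$ belong to the loop erasure of the first piece of a marked path $\gamma_j$. Then $x$ is visited between the last exit from $x_j$ in this piece and the first mark. Either a later piece visits $x$, or the situation described above occurs. In both cases $\nu_j\ge1$, and hence $N\le2\sum_xN_x$.

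For $x\in W$ and $0\le y\le1$, put $\psi^W=1/G^W_{xx}$ and
\[
\psi^W_y(r)=(1-y)\,\psi^W(r+\lambda)+y\,\psi^W(r).
\]
Weight the paths from $x$ to $x$ in $W$ with a factor $y$ for each piece, other than the first, which visits $x$. These pieces correspond to the renewals in (\ref{renewal}) with $s=\lambda$. So the weighted Laplace transform of the durations is
\begin{equation}\label{geom}
G^W_{xx}(r+\lambda)\sum_{k\ge0}y^k\vartheta(r)^k=1/\psi_y^W(r).
\end{equation}

Now let $x\in V_{j+1}$. If $\gamma_j$ visits $x$, cut it at the first visit to $x$, at the last exit from $x$, and at the next return to $x_j$. The fourth part is a path from $x_j$ to $x_j$ avoiding $x$. The third part followed by the first is an excursion from $x$ through $x_j$, and it contributes one to $\nu_j$ exactly if it is marked. These excursions have the transform $\psi^{V_{j+1}}-\psi^{V_j}$, which becomes $\psi_y^{V_{j+1}}-\psi_y^{V_j}$ when marked ones are weighted with $y$. Adding the paths which avoid $x$, we get
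\[
G^{V_j}_{x_jx_j}(0)\,\E[y^{\nu_j}e^{-rU_j}]
=G^{V_j\setminus\{x\}}_{x_jx_j}(r)\bigg(1+\frac{\psi_y^{V_{j+1}}-\psi_y^{V_j}}{\psi_y^{V_j}}\bigg)
=G^{V_j\setminus\{x\}}_{x_jx_j}(r)\,\frac{\psi_y^{V_{j+1}}(r)}{\psi_y^{V_j}(r)} .
\]
For $x=x_j$, the left hand side equals $1/\psi_y^{V_j}(r)$, and for $x\notin V_j$ we have $\nu_j=0$. The product over $j$ telescopes to
\[
\E[y^{N_x}e^{-rT}]=
\begin{cases}
\rho(r)\,y/\psi^V_y(r),&x\in A,\\[1mm]
\rho(r)\Big(1+\big\{\hat e(r+\lambda)+y\,(\hat e(r)-\hat e(r+\lambda))\big\}\big/\psi^V_y(r)\Big),&x\notin A.
\end{cases}
\]
Here, $\rho$ is the Laplace transform of a positive measure not depending on $y$, and $\hat e=\psi^{V\setminus A}-\psi^V$ is that of the excursions from $x$ which meet $A$.

Inserting (\ref{geom}) with $W=V$ gives the representation. In the terms containing $1/\psi_y^V$, we have $p=\Prob_x(\tau<\infty)$, and $D_i$ has the law of $\tau$ given $\tau<\infty$. Then $p\,\Prob(D_1\le a)=\Prob_x(\tau\le a)\le\lambda a$, since $\tau\le a$ requires a mark in $[0,a]$. In the remaining term, we take $p=0$.
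\end{proof}

\begin{proof}[{\slshape Proof of Proposition \ref{prop-smooth}}]
Let $\Delta$ be a Schwartz function whose Fourier transform is supported in $1\le|\omega|\le4$. We show that
\begin{equation}\label{band}
\big|\E\,s\Delta(s(T-1))\big|\le C_\Delta\,ns^{-0.97},\qquad s\ge1.
\end{equation}
The proposition follows by applying this to $2K(2\,\cdot)-K$ and to its primitive, and summing over $s,2s,4s,\dots$.

We may assume that $s$ is large. Take the skeleton with $\lambda=s^{1.01}$, and let $J=[1-s^{-0.99},1+s^{-0.99}]$. For $T\notin J$, the integrand is negligible. By (\ref{count}), skeletons with $N\ge s^{1.99}$ contribute at most a negligible term plus
\[
Cs\,\Prob(N\ge s^{1.99},\,T\in J)\le Cs\cdot ns^{0.02}\cdot s^{-1.99}=Cns^{-0.97}.
\]

Now let $N<s^{1.99}$ and $\mu=\E[T\mid\cS]$. Up to a negligible probability, all $Y_i$ are at most $\lambda^{-1/2}$, by Proposition \ref{prop-exit} b). If $\mu<1/4$, Bernstein's inequality for the truncated variables shows that $\Prob(T\ge1/2\mid\cS)$ is negligible. If $\mu\ge1/4$, Proposition \ref{prop-exit} a) gives $\Var(T\mid\cS)\ge\mu^2/N\ge s^{-1.99}/16$. By Proposition \ref{prop-exit} e) with $L=s^{0.01}/4$, the conditional characteristic function of $T$ is then negligible on $s\le|\omega|\le4s$. Fourier inversion completes the proof of (\ref{band}).
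\end{proof}

For Proposition \ref{prop-conc}, we need two lemmas.

\begin{lemma}\label{lem-gauss}
Let $Y$ be a sum of at most $n^2$ independent variables from $\cL_{s_2}$, with mean $\mu$ and variance $v$. Then, uniformly in $Y$ and in $r\in\mathbb{R}$:
\begin{enumerate}
\item[a)] $|\E K_{s_1}(Y+r-1)|\le(1+o(1))/\sqrt{2\pi v}$.
\item[b)] If $v\le n^{-0.96}$, then $\Prob(|Y-\mu|>n^{-0.46})$ is negligible.
\item[c)] If $n^{-1.02}\le v\le n^{-0.96}$ and $u=(\mu+r-1)/\sqrt v$, then
\[
\sqrt v\,\E K_{s_1}(Y+r-1)=\varphi(u)+o(1),\qquad\Prob(Y+r>1)=\Phi(u)+o(1).
\]
\item[d)] If $v\le n^{-0.96}$, then
\[
\E K_{s_1}(Y+r-1)-|c|\,\Prob(Y+r\in H)\le\sqrt n\,h\big(1/(nv)\big)+o(v^{-1/2}+\sqrt n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{prop-exit} e) with $L=n^{0.02}/2$ gives
\[
|\E e^{i\omega Y}|\le(1+o(1))\exp\{-(1-1/L)\,\omega^2v/2\},\qquad|\omega|\le2s_1,
\]
and a) follows by Fourier inversion. By Proposition \ref{prop-exit} b), truncating the summands at $n^{-0.53}$ has a negligible effect on probabilities and on the first three moments. Bernstein's inequality then gives b).

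In c), the Lyapunov ratio is $O(n^{-0.53}v^{-1/2})=o(1)$, so $Y$ is asymptotically normal. Since $s_1\sqrt v\to\infty$, the first assertion follows from the bound above by dominated convergence in the inversion formula.

For $v\ge n^{-1.02}$, part d) follows from c) and the formula for $h$ as a maximum. For smaller $v$, it follows from a), because $\sqrt n\,h(1/(nv))\ge(2\pi v)^{-1/2}-\zeta\sqrt n$ and $\sqrt n=o(v^{-1/2})$.
\end{proof}

The derivative $h'(x)=\varphi(\zeta/\sqrt x)/(2\sqrt x)$ increases up to $x=\zeta^2$ and decreases afterwards. Put $x_0=\max(1,\zeta^2)$. Let $h^*$ be equal to $h(1)$ on $[0,1]$, to $h$ on $[1,x_0]$, and to the tangent of $h$ at $x_0$ on $[x_0,\infty)$. Then $h^*$ is a non-decreasing convex majorant of $h$ with linear growth.

\begin{lemma}\label{lem-h}
For integers $k\ge2$ and $0\le p<1$,
\[
(1-p)p^{k-1}h^*(k)-\zeta\min(p^k,1-p^{k-1})\ \le\ 0.8\,h(1).
\]
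\end{lemma}

\begin{proof}
First, let $\zeta\le1$. Then $h^*(k)=h(1)+(k-1)\varphi(\zeta)/2$, and
\[
h(1)/\varphi(\zeta)=\int_0^\infty ue^{-\zeta u-u^2/2}\,du\ \ge\ \int_0^\infty ue^{-u-u^2/2}\,du\ >\ 0.34 .
\]
Since $(1-p)p^{k-1}\le1/4$ and $(k-1)(1-p)p^{k-1}\le1/e$, the first term is at most $(1/4+1/(0.68\,e))\,h(1)<0.8\,h(1)$.

Now let $\zeta>1$. As $h'\le\varphi(1)/(2\zeta)$, we have $h^*(k)\le k/(8\zeta)$. Together with $k(1-p)p^{k-1}\le2(1-p^{k-1})$, this gives $(1-p)p^{k-1}h^*(k)\le\zeta(1-p^{k-1})$. It remains to treat the term $\zeta p^k$. Maximizing over $p$ shows that, for any $B\ge h^*(k)$,
\begin{equation}\label{maxp}
(1-p)p^{k-1}h^*(k)-\zeta p^k\ \le\ \frac{B}{2k}\Big(\frac{B}{B+\zeta}\Big)^{k-1}.
\end{equation}
We use the bounds $\varphi(u)/(u^2+3)\le\E(\xi-u)_+\le\varphi(u)/(u^2+1)$ for $u>0$, which follow from the continued fraction of Mills' ratio.

If $k\ge\zeta^2$, take $B=k/(8\zeta)$. Since $1+8x\ge9^x$ on $[0,1]$ and $k-1\ge k/2$, the right hand side of (\ref{maxp}) is at most $e^{-\zeta^2}/(16\zeta)$. Its ratio to $h(1)$ is at most $\sqrt{2\pi}\,\zeta e^{-\zeta^2/2}/4<0.4$.

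If $k<\zeta^2$, take $B=h(k)$ and put $u=\zeta/\sqrt k>1$. Then $B/\zeta\le\varphi(u)/(u+u^3)$, and the right hand side of (\ref{maxp}) is at most
\[
\frac{\zeta}{2k}\,\varphi(\zeta)\,(2\pi)^{-(k-1)/2}\,(u+u^3)^{-k}.
\]
Since $\zeta(\zeta^2+3)\le\frac32k^{3/2}(u+u^3)$, its ratio to $h(1)$ is at most $\frac34\sqrt k\,5^{-(k-1)}<0.4$.
\end{proof}

\begin{proof}[{\slshape Proof of Proposition \ref{prop-conc}}]
Put $J=[1-w,1+w]$. Since $f(1)\ge\Lambda(T)$, (\ref{two-cutoffs}) shows that
\begin{equation}\label{large}
\E K_{s_1}(T-1)\ge(h(1)-o(1))\sqrt n .
\end{equation}

\emph{Step 1: Preliminary bounds.} Any variable $X$ satisfies $\E|K_{s_1}(X-1)|\le C\,\cC(X,\delta)/\delta$. If $X$ is a sum of independent last exit times $X_i$, Proposition \ref{prop-exit} a) and the Kolmogorov--Rogozin inequality therefore give
\begin{equation}\label{kr}
\E|K_{s_1}(X-1)|\le Cn^{0.45}\qquad\text{whenever }\sum_i\Prob(X_i>\delta)>n^{0.2}.
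\end{equation}
In view of (\ref{large}), this proves the second claim. Also $\sum_j\E[U_j;U_j\le\delta]\le3$ for large $n$, since otherwise $\Prob(T\le2)$ is negligible by Bernstein's inequality.

Take the skeleton with $\lambda=n^{0.4}$. Given $U_j$, the expected contribution of $\gamma_j$ to $T^*$ is at most $\min(\lambda U_j^2,1/\lambda)$. Hence,
\begin{equation}\label{tstar}
\E T^*\le3\lambda\delta+n^{0.2}/\lambda\le4n^{-0.15}.
\end{equation}

\emph{Step 2: Exceptional skeletons.} Call $\cS$ exceptional if one of the following holds:
\begin{align*}
&\E[T^*\mid\cS]>n^{-0.1},&&N>n^2,\\
&\textstyle\sum_i\Prob(Y_i>\delta\mid\cS)>n^{0.2},&&\E[T\mid\cS]<1-n^{-0.1}.
\end{align*}
These skeletons contribute $o(\sqrt n)$ to $\E|K_{s_1}(T-1)|$. Indeed, the first kind has probability at most $4n^{-0.05}$ by (\ref{tstar}), and $|K_{s_1}|\le Cn^{0.52}$. For the second kind, (\ref{count}) gives $\Prob(N>n^2,T\le2)\le Cn^{-0.6}$. The third kind is covered by (\ref{kr}). For the fourth kind, we may assume $N\le n^2$. Truncation at $n^{-0.39}$ and Bernstein's inequality then show that $\Prob(T>1-n^{-0.1}/2\mid\cS)$ is negligible.

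\emph{Step 3: The other skeletons.} Fix a skeleton which is not exceptional. By Proposition \ref{prop-exit} c), we can write $T=Y+R$, where $Y$ is the sum of the $s_2$-tilts of the ordinary summands, and $R$ is independent of $Y$. By Proposition \ref{prop-exit} b),
\[
\sum_i\E[Y_i;Y_i>\delta]\le n^{-0.39}\,n^{0.2}+\sum_i\E[Y_i;Y_i>n^{-0.39}]=o(1).
\]
Since $s_2\delta\to0$, the same proposition yields $\E Y\ge1-o(1)$. By Proposition \ref{prop-exit} a), $v=\Var Y\ge(1-o(1))/N^\circ$.

We now condition on $R$ as well and apply Lemma \ref{lem-gauss}. If $v>n^{-0.96}$, the conditional expectation of $K_{s_1}(T-1)$ is $O(n^{0.48})$. If $v\le n^{-0.96}$ and $|\E Y+R-1|>2n^{-0.46}$, it is negligible by part b). In the remaining case, $T\in J$ with conditional probability $1-o(1)$. Part d) then bounds the conditional expectation of $K_{s_1}(T-1)-|c|1_H(T)$ by $\sqrt n\,h(N^\circ/n)+o(\sqrt{N^\circ}+\sqrt n)$.

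In all other cases, including the exceptional skeletons, we use $-|c|1_H\le-|c|1_{H\setminus J}$. By (\ref{count}), $\E[\sqrt{N^\circ};T\in J]=O(\sqrt n)$. Averaging and using (\ref{two-cutoffs}), we arrive at
\begin{equation}\label{reduced}
\Lambda(T)/\sqrt n\ \le\ \E[h(N^\circ/n);T\in J]-\zeta\,\Prob(T\in H\setminus J)+o(1).
\end{equation}

\emph{Step 4: One state at a time.} By Jensen's inequality, $h(N^\circ/n)\le n^{-1}\sum_xh^*(N_x)$. Fix $x$ and use the representation of Proposition \ref{prop-count}, with $\kappa$ the first $k$ such that $S_k\ge1-w$. As $\lambda w\to0$, (\ref{window}) gives $\E[h^*(M+1);T\in J,M>\kappa]=o(1)$. Further, the event $\{M>\kappa,\,D_{\kappa+1}\le2w\}$ has probability at most $2\lambda w$. Outside this event, $M>\kappa$ implies $T>1+w$. On the other hand, $M<\kappa$ always implies $T<1-w$.

Condition on $p$ and on the sequence $(S_k)$. Up to errors whose expectation is $o(1)$, the conditional value of $\E[h^*(N_x);T\in J]-\zeta\,\Prob(T\in H\setminus J)$ is at most
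\[
(1-p)p^\kappa h^*(\kappa+1)\,1_{\{S_\kappa\in J\}}-\zeta\min(p^{\kappa+1},1-p^\kappa).
\]
For $\kappa=0$, this is at most $h(1)$ times the conditional probability of $T\in J$. For $\kappa\ge1$, it is at most $0.8\,h(1)$ by Lemma \ref{lem-h}. All errors are uniform in $x$, so (\ref{reduced}) gives
\[
\Lambda(T)/\sqrt n\ \le\ h(1)\big(0.8+0.2\,\Prob(T\in J)\big)+o(1).
\]
Since $h(1)>0$, near extremality forces $\Prob(T\in J)\to1$.
\end{proof}

\begin{proof}[{\slshape Proof of Proposition \ref{prop-clt}}]
Let $U_j'$ be independent copies of the $U_j$. For independent symmetric variables $\eta_j$, one has $\Prob(\max_j|\eta_j|>a)\le2\,\Prob(|\sum_j\eta_j|>a)$, see \citet[Section V.5]{feller}. Hence, Proposition \ref{prop-conc} implies $\sum_j\Prob(|U_j-U_j'|>2w)\to0$. Since
\[
\Prob(|U_j-U_j'|\le2w)\le\cC(U_j,4w)=\Prob(U_j\le4w),
\]
we get $\sum_j\Prob(U_j>4w)\to0$. Consequently, $\sum_j\E[U_j;U_j\le4w]\ge1-o(1)$. As $wn^{0.2}\to0$, it follows that $\sum_j\E[U_j;U_j\le\delta]\ge1-o(1)$.

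Write $U_j=U_j^{(s_2)}+R_j$ as in Proposition \ref{prop-exit} c), and put $Y=\sum_jU_j^{(s_2)}$ and $R=\sum_jR_j$. As before, $\E Y\ge1-o(1)$ and $v=\Var Y\ge(1-o(1))/m$. By (\ref{large}) and Lemma \ref{lem-gauss} a), $v=O(1/n)$. Thus, Lemma \ref{lem-gauss} c) applies. With $\eta=(\E Y+R-1)/\sqrt v$, it gives
\[
\Lambda(T)/\sqrt n=\E\big[\varphi(\eta)/\sqrt{nv}-\zeta\,\Phi(\pm\eta)\big]+o(1)\ \le\ h\big(1/(nv)\big)+o(1),
\]
where the plus sign corresponds to $c\ge0$. Since $h$ is strictly increasing, $nv\to1$, and hence $m/n\to1$.

The function $\varphi(u)-\zeta\Phi(\pm u)$ attains its maximum $h(1)$ only at $u=-z$, and its limits at $\pm\infty$ are non-positive. Therefore, $\eta\to-z$ in probability, which gives the normal limit. Moreover,
\[
\Prob(R_j>\varepsilon/\sqrt n)=1-\cC(R_j,\varepsilon/\sqrt n)\le1-\cC(R,\varepsilon/\sqrt n)\to0 .
\]
Together with Proposition \ref{prop-exit} b), this yields $\max_j\Prob(X_j>\varepsilon)\to0$.

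It remains to prove (\ref{decay}). By Proposition \ref{prop-exit} c), it suffices to prove it with $U_j$ replaced by $U_j^{(s)}$, where $s$ may depend on $\omega$. For $|\omega|\le n^{0.03}$, take $s=s_2$, and use Proposition \ref{prop-exit} e) with $L=n^{0.01}$ and $nv\to1$.

For larger frequencies, let $r_x(u)$ be the probability that the chain started at $x$ is at $x$ at time $u$ and has met $A$ by then. Let $\hat r_x$ be its Laplace transform, so that $\hat r_x=G^V_{xx}$ for $x\in A$. Differentiating the logarithm of (\ref{det}) gives
\[
\sum_j\E U_j^{(s)}=\sum_{x\in V}\hat r_x(s),\qquad\sum_j\Var U_j^{(s)}=-\sum_{x\in V}\hat r_x'(s).
\]
From $r_x(u+u')\ge r_x(u)r_x(u')$, we obtain $-\hat r_x'\ge\hat r_x^2$. Hence $\sum_{x\notin A}\hat r_x(s_2)\le\sqrt{(n-m)v}\to0$, and $\sum_{x\in A}G^V_{xx}(s_2)\ge1/2$ for large $n$. By Proposition \ref{prop-exit} d),
\[
s\sum_j\E U_j^{(s)}\ \ge\ \sum_{x\in A}sG^V_{xx}(s)\ \ge\ s_2/2,\qquad s\ge s_2 .
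\]
For $|\omega|>n^{0.03}$, take $s=n^{0.51}|\omega|$. Then
\[
n\omega^2\sum_j\Var U_j^{(s)}\ \ge\ \omega^2\Big(\sum_j\E U_j^{(s)}\Big)^2\ \ge\ n^{0.06}/4,
\]
and Proposition \ref{prop-exit} e) with $L=n^{0.01}$ again gives (\ref{decay}).
\end{proof}

\begin{proof}[{\slshape Proof of Proposition \ref{prop-comp}}]
Put $g(u)=\varphi(u-z)-z\,\Phi(u-z)$, so that $g'(u)=-u\,\varphi(u-z)$. For a constant $a\ge\max(1,|z|)$, we have
\begin{equation}\label{positive}
a^2\big(g(0)-g(u)\big)-2ag'(u)-g''(u)=a^2\big(g(0)-g(u)\big)+\varphi(u-z)\,(1+2au+zu-u^2).
\end{equation}
For $0\le u\le a$, this is at least $\varphi(u-z)$. For $u\ge a$, it is at least $a^2(g(0)-g(1))-\sup_yy^2\varphi(y-z)$. We fix $a$ so large that (\ref{positive}) is bounded below by a positive constant on $[0,\infty)$.

\emph{Step 1: Choice of the exponential variables.} By Proposition \ref{prop-exit} d), we can write
\[
\E e^{-rX_j}=\frac1{1+\Theta_j(r)},\qquad\Theta_j(r)=d_jr+\int(1-e^{-ru})\,\pi_j(du).
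\]
Let $\tilde X_j$ be independent exponential variables with means
\[
\ell_j=\frac{\Theta_j'(a)}{1+\Theta_j(a)-a\,\Theta_j'(a)} .
\]
With this choice, the $a$-tilts of $X_j$ and $\tilde X_j$ have the same mean. Put $\tilde T=n^{-1/2}\sum_j\tilde X_j$.

By Proposition \ref{prop-clt}, we have, locally uniformly in $\omega$,
\[
\max_j|\Theta_j(i\omega)|\to0,\qquad\sum_j\log\big(1+\Theta_j(i\omega)\big)=i\omega(\sqrt n-z)+\omega^2/2+o(1).
\]
Note that $\operatorname{Re}\Theta_j(i\omega)\ge0$. The real parts give $\sum_j(2\operatorname{Re}\Theta_j+|\Theta_j|^2)=\omega^2+o(1)$. The imaginary parts give $\sum_j|\Theta_j|\ge|\omega|(\sqrt n-z)-o(1)$, and hence $\sum_j|\Theta_j|^2\ge\omega^2-o(1)$ by the Cauchy--Schwarz inequality. Therefore, $\sum_j\operatorname{Re}\Theta_j(i\omega)\to0$. Integration over $\omega\in[0,1]$ shows that
\[
\sum_j\varepsilon_j\to0,\qquad\text{where }\varepsilon_j=\int\min(u^2,1)\,\pi_j(du).
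\]

Put $\alpha_j=d_j+\int_{(0,1]}u\,\pi_j(du)$. For fixed $r$ with $\operatorname{Re}r\ge0$, we have $\Theta_j(r)=\alpha_jr+O(\varepsilon_j)$, and also $\Theta_j'(a)=\alpha_j+O(\varepsilon_j)$. Hence $\max_j\alpha_j\to0$ and $\ell_j=\alpha_j+O(\varepsilon_j)$. It follows that
\begin{equation}\label{close}
\sum_j\big|\E e^{-i\omega X_j}-\E e^{-i\omega\tilde X_j}\big|\ \le\ \sum_j|\Theta_j(i\omega)-i\omega\ell_j|\to0,\qquad\omega\in\mathbb{R}.
\end{equation}
For $\omega=1$, we obtain $\sum_j\ell_j\ge(1-o(1))\sqrt n$ and $\sum_j\ell_j^2\le1+o(1)$. Thus $\sum_j(\ell_j-n^{-1/2})^2\to0$, and all but $o(n)$ of the $\ell_j$ exceed $1/(2\sqrt n)$. In particular, the $\tilde X_j$ also satisfy (\ref{decay}), possibly with a smaller constant in place of $1/10$.

\emph{Step 2: Interpolation.} For $\theta\in[0,1]$, let $Z_j$ be independent, with the law of $\tilde X_j$ with probability $\theta$ and that of $X_j$ otherwise. Let $\Lambda_\bullet$ denote $\Lambda_{n^2}$ or, if $\max_xq_x\le n^5$, either $\Lambda_{n^2}$ or $\Lambda$. Define
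\[
b_j(u)=n^{-1/2}\,\Lambda_\bullet\Big(n^{-1/2}\Big(u+\sum_{i\ne j}Z_i\Big)\Big).
\]
Since $\Lambda_\bullet$ is linear in the law of each summand,
\begin{equation}\label{deriv}
\frac{d}{d\theta}\,\Lambda_\bullet\Big(n^{-1/2}\sum_jZ_j\Big)=\sqrt n\sum_j\big(\E b_j(\tilde X_j)-\E b_j(X_j)\big).
\end{equation}

By Proposition \ref{prop-clt} and (\ref{close}), the characteristic function $\chi$ of $\sum_{i\ne j}Z_i-\sqrt n$ converges pointwise to that of $N(-z,1)$, uniformly in $j$ and $\theta$. The bounds (\ref{decay}) for $X_j$ and $\tilde X_j$ give
\[
|\chi(\omega)|\le C\exp\{-C^{-1}\min(\omega^2,n^{0.06})\}.
\]
So the convergence holds in $L^1\big((1+\omega^2)\,d\omega\big)$ on $|\omega|\le n^6$. For $\Lambda_{n^2}$, higher frequencies do not occur.

For $\Lambda$, note that $U_i$ contains the first holding time at $x_i$ as an independent summand. If $\max_xq_x\le n^5$, it follows that $|\E e^{i\omega Z_i}|\le n^5/|\omega|$ for all but $o(n)$ indices $i$. Hence $|\chi(\omega)|\le(n^5/|\omega|)^{n/3}$ for $|\omega|\ge n^6$, and the convergence holds on the whole line.

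In both cases, Fourier inversion and the uniform convergence of the distribution functions show that $b_j-\min(z,0)$ converges to $g$ together with its first two derivatives. The convergence is uniform on $\mathbb{R}$ and in $j$ and $\theta$.

\emph{Step 3: The sign of the derivative.} Put $m_j=\E b_j(\tilde X_j)$ and
\[
\Psi_j(u)=\big(m_j-b_j(u)\big)\,e^{au}.
\]
Since $\max_j\ell_j\to0$, we have $m_j-b_j(0)\to0$ uniformly. Thus, $e^{-au}\Psi_j''(u)$ converges uniformly to the expression in (\ref{positive}). For large $n$, all $\Psi_j$ are therefore strictly convex on $[0,\infty)$, for every $\theta$.

The tilt $X_j^{(a)}$ is a last exit time, and $\tilde X_j^{(a)}$ is exponential with the same mean. By Proposition \ref{prop-exit} a),
\[
\frac{m_j-\E b_j(X_j)}{\E e^{-aX_j}}=\E\Psi_j\big(X_j^{(a)}\big)\ \ge\ \E\Psi_j\big(\tilde X_j^{(a)}\big)=\frac{m_j-\E b_j(\tilde X_j)}{\E e^{-a\tilde X_j}}=0 .
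\]
The inequality is strict unless the two stop-loss transforms coincide, that is, unless $X_j$ and $\tilde X_j$ have the same law. Hence, every term in (\ref{deriv}) is non-negative, and integration over $\theta\in[0,1]$ proves both assertions.
\end{proof}

\end{document}
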